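\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{{\mathbb P^r}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Tautological Classes in Arbitrary Genus]{Tautological Classes on the Moduli Spaces of Stable Maps in Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

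Oprea \cite{O1} used a torus action to show that every rational Chow class on the genus zero space $\Mb_{0,n}(\pr,d)$ is tautological. This applies in particular to the virtual class of the stable maps to a smooth subvariety $Y\subset\pr$, however complicated $Y$ may be. In positive genus the spaces $\Mb_{g,n}(\pr,d)$ are usually reducible, and they exhibit every singularity type \cite{V}. To our knowledge, no general description of such classes was available there. We give one for all genera and all targets.

We first say which classes will serve as generators. Fix a flag $\PP^0\subset\PP^1\subset\dots\subset\pr$. A \emph{linear graph} $\Lambda$ is a connected graph with legs $1,\dots,n$, and possibly some extra legs. Each vertex $v$ has a valence $n_v$ and carries a genus $g_v$, a degree $d_v$ and a \emph{level} $k_v\in\{0,\dots,r\}$. The total genus and degree are $g$ and $d$. Put
$$M_v=\Mb_{g_v,n_v}(\PP^{k_v},d_v),\qquad \Mb(\Lambda)=\prod_v\Mb_{g_v,n_v},$$
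where unstable factors of the product are points. Some vertices, but not all, may be \emph{degenerate}: this means that $g_v=d_v=0$ and $n_v\leq 2$, and then $M_v=\PP^{k_v}$.

For each edge $vw$, intersect $\prod[M_v]^{\vir}$ with the diagonal of $\PP^{\max(k_v,k_w)}$. This gives a class $[M_\Lambda]^{\vir}$ on the fibered product $M_\Lambda\subset\prod M_v$. There are morphisms
$$\xi:M_\Lambda\to\Mb_{g,n}(\pr,d),\qquad st:M_\Lambda\to\Mb(\Lambda).$$
The first glues the maps and forgets the extra markings, and the second stabilizes the domains. A degenerate vertex stands for a point of the glued curve.

\begin{definition}\label{def}
A Chow or homology class on $\Mb_{g,n}(\pr,d)$ is \emph{tautological over the moduli of curves} if it is a linear combination of classes
\begin{equation}\label{gen}
\xi_\star\left(\mu\cdot st^\star\alpha\cap[M_\Lambda]^{\vir}\right).
\end{equation}
Here $\mu$ is a monomial in the hyperplane and cotangent classes at the flags of $\Lambda$, and $\alpha$ is any class on $\Mb(\Lambda)$. It is \emph{tautological} if the classes $\alpha$ can be taken to be products of tautological classes on the factors.
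\end{definition}

\begin{maintheorem}
Let $Y$ be any smooth projective variety and $\phi:Y\to\pr$ any morphism. For all $g,n,\beta$, and for every operational Chow class or cohomology class $a$ on $\Mb_{g,n}(Y,\beta)$, the class
$$\phi_\star\left(a\cap[\Mb_{g,n}(Y,\beta)]^{\vir}\right)$$
on $\Mb_{g,n}(\pr,\phi_\star\beta)$ is tautological over the moduli of curves.
\end{maintheorem}

When $g=0$ and $Y=\pr$, every class has this form, and we recover a version of Oprea's theorem. Arbitrary coefficients $\alpha$ cannot be avoided, as one sees by taking $Y$ to be a point. For the classes of Gromov--Witten theory, we can say what the coefficients are.

\begin{corollary}\label{cor}
Let $\iota:Y\hookrightarrow\pr$ be a smooth subvariety and let $\gamma\in H^\star(Y^n)$. The class $\iota_\star(ev^\star\gamma\cap[\Mb_{g,n}(Y,\beta)]^{\vir})$ is tautological in homology in each of the following cases:
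\begin{itemize}
\item[(i)] $Y$ is a complete intersection, and $g$ is arbitrary;
\item[(ii)] $Y$ is arbitrary, $g\leq 1$, and $\gamma$ has even degree;
\item[(iii)] the Gromov--Witten classes of $Y$ and of its general linear sections are tautological in the cohomology of the moduli spaces of curves.
\end{itemize}
\end{corollary}

The hypothesis of (iii) is expected always to hold. This is the speculation of Levine and Pandharipande \cite{LP}, in the form given in \cite{ABPZ}. It is proved there for complete intersections, and for many other targets by Maulik and Ranganathan \cite{MR}. These papers study pushforwards to the moduli of curves. By (iii), the speculation for all targets implies its refinement on the spaces of stable maps. We do not prove the speculation itself. Nor do we claim anything about arbitrary cycles on $\Mb_{g,n}(\pr,d)$, such as its individual components.

In genus zero, generators for flag varieties of type $A$ were found in \cite{O2}, and a presentation for $\pr$ in \cite{MM}. There, case (i) for ambient insertions is the quantum Lefschetz formula \cite{KKP}. That formula fails in positive genus; see \cite{LZ} for its replacement in genus one. Bae \cite{Ba} defined tautological classes on spaces of stable maps in all genera. Our definition also allows the virtual classes of linear subspaces. Their dimension can exceed the virtual dimension of the space of maps to $\pr$.

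Virtual localization \cite{GP} does not apply to the theorem, since the torus does not act on $Y$. The argument of \cite{O1} does not apply either, since the Bialynicki-Birula cells are singular in positive genus. We enlarge the moduli space. Let $X=G/P$ be a flag variety, let $T\subset G$ be a maximal torus, and let $U=U^+$ and $U^-$ be opposite maximal unipotent subgroups. We let the target vary along the curve as the bundle associated to a $U^\pm$-torsor. This gives stacks $\N^\pm$ containing $M=\Mb_{g,n}(X,\beta)$. They are still singular, but they have two useful properties. Deformations of the torsor cancel all obstructions of positive weight, so the \emph{cells} become smooth. They also cancel the obstructions normal to a subvariety $Y$ in general position, so that the locus $M_Y\subset M$ of maps to $Y$ becomes a virtual complete intersection. We write
$$i:M\to\N^+,\qquad j:M_Y\to\N^-,\qquad \iota:M_Y\to M$$
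for the inclusions, and $\F_\Gamma$ for the $T$-fixed loci of $M$. The results above follow from the next theorem.

\begin{theorem}\label{main}
Let $X=G/P$, $g\geq0$ and $n\geq1$.
\begin{itemize}
\item[(1)] The stacks $\N^\pm$ have filterable decompositions into affine fibrations over the fixed loci $\F_\Gamma$.
\item[(2)] There is a class $\Theta\in A_\star(\N^+\times\N^-)$ such that, for every smooth $Y\subset X$ transverse to the $U^-$-orbits,
$$(i\times j)^!\,\Theta=(\iota,\mathrm{id})_\star[M_Y]^{\vir}\quad\text{in }A_\star(M\times M_Y).$$
\item[(3)] There are correspondences $\sC_\Gamma\in A_\star(M\times\F_\Gamma)$, the \emph{virtual cells}, such that for every smooth projective $Y$, every $\phi:Y\to X$, every $\beta'$ with $\phi_\star\beta'=\beta$ and every class $a$,
$$\phi_\star\left(a\cap[\Mb_{g,n}(Y,\beta')]^{\vir}\right)\in\sum_\Gamma\sC_\Gamma\left(A_\star(\F_\Gamma)\right).$$
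The same holds in homology.
\item[(4)] The quotient of $H^k(M)$ by the kernel of the virtual intersection pairing is, as a Hodge structure, a subquotient of
$$\bigoplus_\Gamma H^{k-2\nu_\Gamma}(\F_\Gamma)(-\nu_\Gamma).$$
Here $\nu_\Gamma$ is the virtual number of negative tangent weights along $\F_\Gamma$, for a generic dominant cocharacter of $T$.
\item[(5)] For $X=\pr$, the virtual cells can be chosen explicitly, by means of contact conditions. Then $\sC_\Gamma(\alpha)$ is always tautological over the moduli of curves, and it is tautological if $\alpha$ is.
\item[(6)] For $X=\pr$, there are correspondences $\sK_{\Gamma\Gamma'}\in A_\star(\F_\Gamma\times\F_{\Gamma'})$ such that for every $Y$ as in (2),
$$\iota_\star\left(a\cap[M_Y]^{\vir}\right)=\sum_{\Gamma,\Gamma'}\sC_\Gamma\,\sK_{\Gamma\Gamma'}\,\Omega^Y_{\Gamma'}(a).$$
The classes $\Omega^Y_{\Gamma'}(a)$, given in \eqref{omega}, are glued from the virtual classes of $Y$ and its linear sections. The $\sK_{\Gamma\Gamma'}$ are independent of $Y$ and preserve tautological cohomology.
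\end{itemize}
\end{theorem}

Several ingredients come from elsewhere. Obtaining generators from the class of a diagonal goes back to \cite{ES}. Stable maps to twisted flag varieties were used by Campbell \cite{C} for a fixed base curve. The class $\Theta$ comes from the degeneration of the diagonal of $G/P$ \cite{Bri}, together with the group scheme which Drinfeld and Gaitsgory \cite{DG} used in their work on hyperbolic localization. Lemmas \ref{basis} and \ref{flow} adapt arguments of \cite{O1}, and our contact conditions are a variant of Gathmann's \cite{G}.

Section 1 constructs the stacks $\N^\pm$, and Section 2 decomposes them. Section 3 constructs $\Theta$ and proves the statements about general flag varieties. Section 4 describes the cells for $\pr$. Section 5 shows that the resulting classes are tautological.

\medskip
{\bf Conventions.} We work over $\mathbb C$, with rational coefficients, and we use the Chow groups of \cite{Kr}. The group $G$ is connected and reductive, and $B^\pm=TU^\pm$. We replace tori by finite covers when convenient. We assume $\beta\neq0$ or $2g-2+n>0$ on the target $X$, and $n\geq1$ until Section \ref{end}. The stack of $n$-pointed prestable curves of genus $g$ is $\mathfrak M$, and its Hodge bundle is $\mathbb E$.

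\section{Preliminaries.}

We recall what we need about virtual classes and fixed loci, and then introduce the enlarged moduli spaces.

\subsection{Virtual pullbacks and correspondences.}
Our moduli stacks are built from sections of smooth fibrations by taking zero loci and fibered products. They therefore have natural derived structures. We use these only as a source of compatible obstruction theories \cite{STV}.

A morphism $f$ of Deligne--Mumford type is \emph{quasi-smooth} if its tangent complex $\mathbb T_f$ is perfect of amplitude $[0,1]$. For stacks of finite type with affine stabilizers, it then has a virtual pullback $f^!$ \cite{Ma}. This is a bivariant operation. It is functorial, commutes with Gysin maps, and sends virtual classes to virtual classes.

A closed immersion $f$ is quasi-smooth when its normal complex $N=\mathbb T_f[1]$ is a vector bundle. In that case, by \cite[Proposition 6.1]{F},
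\begin{equation}\label{fulton}
f^![V]=\left\{c(N)\cap s(f^{-1}V,V)\right\}_{\dim V-\operatorname{rk}N}.
\end{equation}
So $f^!$ depends only on the underlying classical immersion and on the $K$-theory class of $N$.

Let $\F$ be a smooth proper Deligne--Mumford stack. Classes $\Xi\in A_\star(Z\times\F)$ and $w\in A_\star(\F\times Z')$ have a composition $\Xi\circ w\in A_\star(Z\times Z')$. It is obtained by intersecting with the diagonal of $\F$ and pushing forward. It commutes with virtual pullbacks and proper pushforwards in $Z$ and $Z'$, and with the cycle map. We write ${}^tw$ for the transpose.

\subsection{The fixed loci.}
The torus $T$ has finitely many fixed points and invariant curves on $X$. In a $T$-fixed stable map, the nodes, markings and contracted components lie over fixed points. Every other component is a rational curve covering an invariant curve, totally ramified over its two fixed points.

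As in \cite{GP}, such a map has a graph $\Gamma$. The vertices are the connected components of the preimage of $X^T$, labeled by their image and their arithmetic genus. The edges are the noncontracted components, labeled by their image and their degree. The legs are the markings. The maps with graph $\Gamma$ form a smooth, proper, irreducible stack $\F_\Gamma$, and there is a finite surjection $\Mb(\Gamma)\to\F_\Gamma$. On coarse spaces this is the quotient by $\operatorname{Aut}\Gamma$. A class on $\F_\Gamma$ is called tautological if its pullback to $\Mb(\Gamma)$ is.

\subsection{Stable sections.}
A torsor on a pointed curve is \emph{framed} if it is trivialized at the first marking $x_1$.

\begin{lemma}\label{torsors}
The stack $\mathfrak S$ of prestable curves with a framed $U$-torsor is smooth and affine over $\mathfrak M$, of relative dimension $g\dim U$. If $C\to C'$ contracts trees of rational curves, then pullback identifies the framed $U$-torsors on $C'$ and on $C$. This also holds in families.
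\end{lemma}

\begin{proof}
Choose a central series of $U$ with quotients $\mathbb G_a$, and lift a framed torsor one step at a time. Lifts exist locally on the base, since a curve has no coherent $H^2$. They have no automorphisms, since $H^0(\OO_C(-x_1))=0$. They form a torsor under $H^1(\OO_C(-x_1))=H^1(\OO_C)$. Thus $\mathfrak S$ is a tower of $\dim U$ torsors under $\mathbb E^\vee$. A contraction of rational trees preserves $H^1(\OO)$, so it induces an isomorphism of towers.
\end{proof}

For $g\geq1$, let $S\to\Mb_{g,1}$ be the stack of stable one-pointed curves with a framed $U$-torsor. For $g=0$, let $S$ be a point. By the lemma, $\mathfrak S$ is pulled back from $S$. The trivial torsor defines the zero section of $S$.

\begin{definition}
A \emph{stable section} consists of a curve $C\in\mathfrak M$, a framed $U$-torsor $\cP$ on $C$, and a section $\sigma$ of $\cP\times^UX$, such that every component on which $\sigma$ has class zero is stable. Classes are taken in $H_2([X/U])=H_2(X)$. We write $\N=\N^+$ for the stack of stable sections of class $\beta$. The stack $\N^-$ is defined in the same way from $U^-$.
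\end{definition}

The preimage of the zero section under $\N\to S$ is $M$, and $i^!$ is the Gysin map of the zero section. The torus acts on $\N$, by conjugating transition functions and translating local sections. This extends its action on $M$. The tangent complex of $\N$ over $\mathfrak M$ is
\begin{equation}\label{tangent}
\Cone\left(R\Gamma(C,\fu_\cP(-x_1))\to R\Gamma(C,\sigma^\star T_X)\right),
\end{equation}
where $\fu=\operatorname{Lie}U$ and $\sigma^\star T_X$ denotes the pullback of the vertical tangent bundle.

\begin{lemma}\label{proper}
The stack $\N$ is Deligne--Mumford and proper over $S$. Its coarse space has a $T$-equivariant locally closed embedding in the projectivization of a representation.
\end{lemma}

\begin{proof}
For $g=0$ we have $\N=M$, and the last paragraph below applies. Let $g\geq1$. Let $\mathcal C\to S$ be the universal curve, and $\mathcal X\to\mathcal C$ the $X$-bundle of the universal torsor. Then $\mathcal X\to S$ is projective, with a $T$-linearized polarization.

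By Lemma \ref{torsors}, a stable section is a stable map $C\to\mathcal X_s$ whose composite $c:C\to\mathcal C_s$ is the stabilization of $(C,x_1)$. This condition says that $Rc_\star\OO=\OO$ and $c(x_1)=x_1$, so it is locally closed. It is also preserved under specialization. Indeed, over a discrete valuation ring, the stabilization of $(C,x_1)$ and the pullback of $\mathcal C$ are stable curves with the same generic fiber. They are therefore isomorphic, and the two maps from $C$ agree because they agree generically. Hence $\N$ is closed in a stack of stable maps to the fibers of $\mathcal X\to S$.

Such a stack is proper over $S$, and it is relatively projective on coarse spaces \cite[Section 4]{FP}, \cite{AO}. The polarization is made from determinants of direct images of powers of $\omega_C(\sum x_k)\otimes\OO(3)$, so it is $T$-linearized. Since $S$ is affine over $\Mb_{g,1}$, twisting by a sufficiently ample bundle from $\Mb_{g,1}$ gives a $T$-linearized ample bundle on the coarse space of $\N$.
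\end{proof}

\begin{lemma}\label{normal}
Let $Y\subset X$ be smooth and transverse to the $U^-$-orbits. Then $j:M_Y\to\N^-$ is a quasi-smooth closed immersion. The class of its normal bundle is
$$\mathbb E^\vee\otimes\fu^-+R\pi_\star f^\star N_{Y/X},$$
where $\pi$ and $f$ are the universal curve and the universal map.
\end{lemma}

\begin{proof}
By \eqref{tangent}, the normal complex at $f$ is
$$\Cone\left(R\Gamma(\fu^-\otimes\OO_C(-x_1))\to R\Gamma(f^\star N_{Y/X})\right).$$
It has no cohomology in degree $-1$, because $H^0(\OO_C(-x_1))=0$. Transversality says that $\fu^-$ generates $N_{Y/X}$. So the map of sheaves has zero-dimensional cokernel, and it is surjective on $H^1$. Hence there is no cohomology in degree $1$.
\end{proof}

\section{The decomposition of the stack of stable sections.}

Everything in this section applies equally to $\N^-$, with the opposite notion of dominance.

\subsection{The cells.}
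We use the Bialynicki-Birula theorem of \cite[Theorems 4.1 and 5.27]{AHR}. Consider a separated Deligne--Mumford stack of finite type with a $\mathbb C^\star$-action, whose coarse space embeds equivariantly in a projective space. After reparametrizing the action, the attractor of each fixed component is a locally closed substack, affine over that component. Near a fixed point, it is computed in an equivariant affine \'etale chart. If the stack is smooth, the attractor is an \emph{affine fibration}, that is, an affine space \'etale locally on the fixed component.

Let $\lambda:\mathbb C^\star\to T$ have positive weights on $\fu$, and the same fixed points on $M$ as $T$. A generic dominant cocharacter has both properties. As $t\to0$, $\lambda(t)$ contracts $S$ to its zero section. By Lemma \ref{proper}, every point of $\N$ then has a limit, and the limit lies in some $\F_\Gamma$. Let $p_\Gamma:\N_\Gamma\to\F_\Gamma$ be the attractor.

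\begin{proposition}\label{cells}
Each $p_\Gamma$ is an affine fibration, and
$$\dim\N_\Gamma=\operatorname{vdim}M-\nu_\Gamma+g\dim U.$$
The graphs can be totally ordered so that each union $\N_{\leq\Gamma}=\bigcup_{\Gamma'\leq\Gamma}\N_{\Gamma'}$ is closed.
\end{proposition}

\begin{proof}
Let $f\in\F_\Gamma$. We claim that all weights of the obstruction space $\mathrm{Ob}$ of $\N$ at $f$ are strictly negative. Since $\mathfrak M$ is smooth, \eqref{tangent} shows that $\mathrm{Ob}$ is a quotient of
$$\operatorname{coker}\left(H^1(\OO_C)\otimes\fu\to H^1(f^\star T_X)\right).$$
The Lie algebra $\mathfrak g$ generates $T_X$. So this cokernel is a quotient of $H^1(\OO_C)\otimes\mathfrak g/\fu$. A torus acting on $C$ acts trivially on the semiabelian variety $\operatorname{Pic}^0(C)$, and hence on $H^1(\OO_C)$. Thus $\mathrm{Ob}$ has no positive weight.

Now normalize the nodes lying on noncontracted components. These components are rational, and $f^\star T_X$ has no $H^1$ on them. We obtain an exact sequence
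$$\bigoplus_{\text{nodes }x}T_{f(x)}X\to H^1(f^\star T_X)\to\bigoplus_vH^1(\OO_{C_v})\otimes T_{f(C_v)}X\to0.$$
All weights of the outer terms are roots, so $\mathrm{Ob}$ has no zero weight. The claim follows.

Formally near $f$, an equivariant chart of $\N$ is the zero locus of an equivariant map from the tangent space $T_f$ to $\mathrm{Ob}$. By the claim, this map vanishes on the subspace $T_f^{\geq0}$ of nonnegative weights. Hence the attractor is smooth at $f$, with tangent space $T_f^{\geq0}$. Its singular locus is closed and invariant, and misses $\F_\Gamma$, so it is empty. Applying the quoted theorem to the smooth stack $\N_\Gamma$, we see that $p_\Gamma$ is an affine fibration.

By the claim again, $\dim T_f^{\geq0}$ is the rank of the nonnegative part of the virtual tangent space of $\N$. That virtual space is the sum of the one for $M$ and of $H^1(\OO_C)\otimes\fu$. This gives the dimension.

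Finally, use the embedding of Lemma \ref{proper}. The limit of a vector is its component of lowest weight. The condition that this weight be at least $w$ is closed. In the locus where it equals $w$, each cell is open and closed. So we may order the graphs by decreasing weight.
\end{proof}

\subsection{The basis theorem.}
A \emph{system of cell correspondences} consists of an ordering as in Proposition \ref{cells}, together with homogeneous equivariant classes
$$\Xi_\Gamma\in A^T_\star(\N_{\leq\Gamma}\times\F_\Gamma).$$
We require that $\Xi_\Gamma$ restrict on $\N_\Gamma\times\F_\Gamma$ to a nonzero multiple of the graph of $p_\Gamma$. The closures of the graphs form such a system. We also regard $\Xi_\Gamma$ as a class on $\N\times\F_\Gamma$, and we define the virtual cells by
$$\sC_\Gamma=i^!\,\Xi_\Gamma\in A^T_\star(M\times\F_\Gamma).$$
They have dimension $\operatorname{vdim}M-\nu_\Gamma$. We use the same symbols for the nonequivariant classes.

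\begin{lemma}\label{basis}
Let $Z$ be a Deligne--Mumford stack of finite type. Every class in $A_\star(\N\times Z)$ has the form $\sum\Xi_\Gamma\circ w_\Gamma$ with $w_\Gamma\in A_\star(\F_\Gamma\times Z)$. If $T$ acts on $Z$, the same holds equivariantly.
\end{lemma}

\begin{proof}
Pullback along an affine fibration is surjective on rational Chow groups. Indeed, by noetherian induction we may shrink the base, and then the fibration becomes trivial on a finite \'etale cover.

The class $\Xi_\Gamma\circ w$ lives on $\N_{\leq\Gamma}\times Z$. Its restriction to $\N_\Gamma\times Z$ is a fixed nonzero multiple of $(p_\Gamma\times\mathrm{id})^\star w$. So any class on $\N_{\leq\Gamma}\times Z$ differs from some $\Xi_\Gamma\circ w$ by a class supported on lower cells. We conclude by induction on $\Gamma$. For the equivariant statement, apply the argument to the finite-dimensional Borel constructions.
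\end{proof}

\section{The degeneration of the diagonal.}

The diagonal of $X$ degenerates to a cycle invariant under $U^+\times U^-$. We carry out this degeneration on a stack of sections, where it can be done once for all subvarieties $Y$.

\subsection{The universal class.}

\begin{proposition}\label{theta}
There is a class $\Theta\in A^T_\star(\N^+\times\N^-)$ which satisfies the identity in Theorem \ref{main}(2). For $Y=X$ the identity holds equivariantly.
\end{proposition}

\begin{proof}
By \cite{DG}, there is a closed subgroup scheme $\widetilde G\subset\mathbb A^1\times G\times G$, smooth over $\mathbb A^1$, with fibers
$$\widetilde G_t=\{(h,\lambda(t)h\lambda(t)^{-1}):h\in G\}\quad(t\neq0),\qquad \widetilde G_0=B^+\times_TB^-.$$
It contains the diagonal copy of $T$. For $t\neq0$, the graph $\Delta_t=\{(x,\lambda(t)x)\}\subset X\times X$ is a closed $\widetilde G_t$-orbit.

\emph{Step 1: construction.} Let $\mathfrak Q$ parametrize a number $t\in\mathbb A^1$, a curve $C\in\mathfrak M$, a framed $\widetilde G_t$-torsor on $C$, and a section of the associated $X\times X$-bundle. This is an algebraic stack, locally of finite type, with affine stabilizers \cite{HR}. It is quasi-smooth over the stack of framed torsors, and the latter is smooth over $\mathbb A^1\times\mathfrak M$. The diagonal torus acts on $\mathfrak Q$. We replace $\mathfrak Q$ by an invariant open substack of finite type containing the images of the maps $q$ and $k$ defined below. It suffices to consider $k$ for $Y=X$.

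Over $t\neq0$, the sections with values in $\Delta_t$ form a closed substack $\mathfrak D$. They are the reductions of a framed $G$-torsor to $P$, so $\mathfrak D$ is smooth over $\mathbb C^\star$. Let $\delta\in A^T_\star(\mathfrak Q)$ be the class of its closure. Write $\delta_t$ for the Gysin restriction to the fiber $\mathfrak Q_t$, so that $\delta_1=[\mathfrak D_1]$.

Let $\N'$ be the stack of stable sections of class $(\beta,\beta)$ for the action of $U^+\times U^-$ on $X\times X$. Extending the structure group to $\widetilde G_0$ gives
$$q:\N'\to\mathfrak Q_0.$$
This is an open part of a base change of a representable morphism between two smooth stacks of torsors. So it is quasi-smooth. Projecting to the two factors and stabilizing gives, by Lemma \ref{torsors}, a morphism
$$\rho:\N'\to\N^+\times\N^-.$$
Source and target are both proper over $S^+\times S^-$ by Lemma \ref{proper}, so $\rho$ is proper. We define
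$$\Theta=\rho_\star\,q^!\delta_0.$$

\emph{Step 2: specialization.} Let $M'\subset\Mb_{g,n}(X\times X,(\beta,\beta))$ be the stack of maps to $X\times Y$. The trivial torsor defines representable morphisms
$$k:\mathbb A^1\times M'\to\mathfrak Q,\qquad k':M'\to\N',$$
with $k_0=q\circ k'$. The normal complex of $k$ at $(t,f_1,f_2)$ is
$$\Cone\left(R\Gamma(\operatorname{Lie}\widetilde G_t\otimes\OO_C(-x_1))\to R\Gamma(f_2^\star N_{Y/X})\right).$$
For every $t$, including $t=0$, the second projection of $\operatorname{Lie}\widetilde G_t$ contains $\fu^-$. The proof of Lemma \ref{normal} therefore shows that $k$ is quasi-smooth. The same applies to $k'$.

The class $k^!\delta$ on $\mathbb A^1\times M'$ has the same restriction at $0$ and at $1$. Hence
$$k'^{\,!}q^!\delta_0=k_1^![\mathfrak D_1].$$
The variety $X\times Y$ meets $\Delta_1$ transversally, in a copy of $Y$. So the derived fibered product $M'\times_{\mathfrak Q_1}\mathfrak D_1$ is $M_Y$ with its usual obstruction theory. We conclude that
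\begin{equation}\label{special}
k'^{\,!}q^!\delta_0=[M_Y]^{\vir}\quad\text{in }A_\star(M').
\end{equation}

\emph{Step 3: pushing forward.} Consider the square
$$\begin{CD}
M'@>{k'}>>\N'\\
@VVV@VV{\rho}V\\
M\times M_Y@>{i\times j}>>\N^+\times\N^-.
\end{CD}$$
It is a cartesian square of classical stacks. Indeed, triviality of a torsor can be tested after stabilizing, by Lemma \ref{torsors}. So can the condition of mapping into $Y$, since a contraction $c$ has $c_\star\OO=\OO$.

Both horizontal immersions have normal bundles of class
$$\mathbb E^\vee\otimes(\fu^+\oplus\fu^-)+R\pi_\star f_2^\star N_{Y/X}.$$
This class is unchanged by contraction, since $Rc_\star\OO=\OO$. By \eqref{fulton}, the operations $k'^{\,!}$ and $(i\times j)^!$ agree on $A_\star(\N')$. Pushing \eqref{special} forward to $M\times M_Y$ proves the identity. When $Y=X$, all these stacks and maps are $T$-equivariant.
\end{proof}

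\subsection{Consequences for flag varieties.}
Propositions \ref{cells} and \ref{theta} are items (1) and (2) of Theorem \ref{main}. We deduce (3) and (4).

Choose systems of cell correspondences $\Xi^\pm_\Gamma$ on $\N^\pm$. Applying Lemma \ref{basis} to each factor in turn, we find classes $\sK_{\Gamma\Gamma'}\in A^T_\star(\F_\Gamma\times\F_{\Gamma'})$ with
$$\Theta=\sum\Xi^+_\Gamma\circ\sK_{\Gamma\Gamma'}\circ{}^t\Xi^-_{\Gamma'}.$$
For $Y\subset X$ transverse to the $U^-$-orbits, put $\Omega^Y_{\Gamma}={}^t(j^!\,\Xi^-_{\Gamma})\in A_\star(\F_\Gamma\times M_Y)$. Proposition \ref{theta} gives
$$(\iota,\mathrm{id})_\star[M_Y]^{\vir}=\sum\sC_\Gamma\circ\sK_{\Gamma\Gamma'}\circ\Omega^Y_{\Gamma'}.$$
Cap with a class $a$ from $M_Y$, in Chow or in cohomology, and push forward to $M$:
\begin{equation}\label{universal}
\iota_\star\left(a\cap[M_Y]^{\vir}\right)=\sum\sC_\Gamma\,\sK_{\Gamma\Gamma'}\,\Omega^Y_{\Gamma'}(a).
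\end{equation}

By Kleiman's theorem, a general translate of any smooth $Y\subset X$ is transverse to the $U^-$-orbits. The group $G$ acts trivially on $A_\star(M)$ and $H_\star(M)$. Also, $\Mb_{g,n}(Y,\beta')$ is open and closed in $M_Y$, so a class on it extends by zero. This proves (3) when $\phi$ is an embedding.

In general, factor $\phi$ through an embedding in the flag variety $X\times\PP^N$. We need only push forward the virtual cells of $X\times\PP^N$. Take one of its cell correspondences. Restrict it, by the Gysin map, to the locus where the torsor of the second factor is trivial. This locus is proper over $\N$. Push the class forward to $\N$, expand it by Lemma \ref{basis}, and apply $i^!$. We find that the pushforward of the virtual cell has the form $\sum\sC_\Gamma\circ w_\Gamma$. This proves (3).

The quotient in (4) is, up to a Tate twist, the image of $H^k(M)$ in homology under cap product with $[M]^{\vir}$. By (3), this image lies in the image of $\bigoplus\sC_\Gamma$. Each $\sC_\Gamma$ is an algebraic correspondence of dimension $\operatorname{vdim}M-\nu_\Gamma$. Comparing degrees gives (4).

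\section{The decomposition for $\pr$.}

Now let $X=\pr$, with coordinates $s_0,\dots,s_r$ and fixed points $p_0,\dots,p_r$. Let $U\subset GL_{r+1}$ preserve the subspaces $\PP^k=\langle p_0,\dots,p_k\rangle$. We compute limits of stable sections, and then construct an explicit system of cell correspondences.

\subsection{The flow of a stable section.}
Let $(C,\cP,\sigma)$ be a stable section of degree $d$, and let $L=\sigma^\star\OO(1)$. The \emph{level} of a point of $C$ is the least $k$ such that its image lies in $\cP\times^U\PP^k$. The level of a component is that of its generic point.

The coordinate $s_k$ is $U$-invariant on $\PP^k$. So it defines a section of $L$ on every subcurve of level at most $k$. The zeros of $s_k$ on the normalization of a component of level $k$ are its \emph{contact points}. Their orders add up to the degree of the component.

Let $\lambda(t)$ multiply $s_k$ by $t^{a_k}$, where $a_k=-d!\,(d+2)^k$.

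\begin{lemma}\label{flow}
The limit of $(C,\cP,\sigma)$ is the stabilization of the following map. Each normalized component of level $k$ is contracted to $p_k$. At each of its contact points, of order $m$ and level $l$, a rational curve is attached. This curve covers the line $p_kp_l$ with degree $m$, totally ramified over $p_k$ and $p_l$. A marking or a branch of a node at the contact point moves to the point over $p_l$. The branches of each node are then glued again.
\end{lemma}

\begin{proof}
Conjugating the transition functions of $\cP$ gives a torsor on $C\times\mathbb A^1$ which is trivial at $t=0$. In its local trivializations, the translated section on a component of level $k$ is
$$[t^{b_0}s_0:\dots:t^{b_{k-1}}s_{k-1}:s_k:0:\dots:0],\qquad b_h=a_h-a_k>0.$$
Away from the contact points, this extends across $t=0$ with value $p_k$.

Let $z$ be a local coordinate at a contact point. Then $s_k$ is $z^m$ times a unit, $s_l$ is a unit, and $s_h(0)=0$ for $l<h<k$. Let $c$ be the integer $b_l/m$, and give $z$ and $t$ the weights $c$ and $1$. The entries $s_k$ and $t^{b_l}s_l$ have weighted order $b_l$. All other entries have larger order. This is clear for $h<l$. For $l<h<k$ it follows from $b_l-b_h<b_l/(d+2)<c$.

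Blowing up the ideal $(z,t^c)$ therefore resolves the map. On the exceptional curve, the nonzero coordinates are multiples of $(t^c)^m$ and $z^m$, which gives the stated cover. The section $z=0$ meets this curve over $p_l$. Do this at every contact point, glue along the nodes, and stabilize.
\end{proof}

All limits are $T$-fixed, so $\lambda$ meets the requirements of Section 2. Give a vertex of $\Gamma$ lying over $p_k$ the level $k$. Call a flag \emph{descending} if it lies on an edge leading to a lower vertex. Let $d_v$ be the sum of the degrees of the edges descending from $v$. In this way $\Gamma$ becomes a linear graph.

The graph of the limit is read off as follows. Cut $C$ at every node having a branch which is a contact point. The resulting connected pieces are the nondegenerate vertices. A point of $C$ all of whose branches are contact points is a degenerate vertex. Each contact point gives a descending edge, whose degree is the contact order.

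\subsection{Contact conditions.}
Let $v$ be a nondegenerate vertex of $\Gamma$. Consider a curve $C_v$ marked by the flags of $v$, with a stable section of degree $d_v$ of the $\PP^{k_v}$-bundle. Write $s_v$ for the section $s_{k_v}$ of $L$. Let $y_1,\dots,y_{q_v}$ be the descending markings, and $m_1,\dots,m_{q_v}$ the degrees of their edges.

A \emph{contact tail} is a rational tail of $C_v$ of degree zero, all of whose markings are descending. By stability it carries at least two of them. Contract all contact tails. This can be done in families, as the reduction which gives the $y_a$ small weights \cite{AG}. On the resulting curve $C'_v$, the $y_a$ are smooth points which may coincide. Both $L$ and $s_v$ descend to $C'_v$. Put
$$D_v=\sum m_ay_a\subset C'_v,\qquad J_v=H^0(L|_{D_v}).$$
Then $J_v$ is a vector bundle of rank $d_v$, with a section induced by $s_v$.

Let $\Z_\Gamma$ parametrize the following data:
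\begin{itemize}
\item a prestable curve $C_v$ of genus $g_v$ for each nondegenerate vertex, and a framed $U$-torsor on the curve $C$ glued from the $C_v$;
\item a stable section of degree $d_v$ of the $\PP^{k_v}$-bundle over each $C_v$;
\item for each degenerate vertex $v$, a point of the $\PP^{k_v}$-bundle over the corresponding point of $C$.
\end{itemize}
We impose two conditions:
\begin{itemize}
\item[(a)] the section of each $J_v$ vanishes;
\item[(b)] for each edge, with upper vertex $v$, the two evaluations agree in the $\PP^{k_v-1}$-bundle.
\end{itemize}
Condition (b) makes sense because of (a). We regard (a) as a derived zero locus and (b) as a derived intersection with a diagonal. This makes $\Z_\Gamma$ quasi-smooth.

Gluing is a finite map from $\Z_\Gamma$ to a stack of stable sections, with one extra marking for each univalent degenerate vertex. Forgetting the extra markings gives a proper map $\xi:\Z_\Gamma\to\N$. Stabilizing the curves $C_v$ gives $st:\Z_\Gamma\to\Mb(\Gamma)\to\F_\Gamma$. We set
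\begin{equation}\label{xi}
\Xi_\Gamma=(\xi,st)_\star[\Z_\Gamma]^{\vir}.
\end{equation}
The whole construction is $T$-equivariant.

\subsection{Filterability.}
Let $u_v=n_v-q_v$ be the number of flags at $v$ which are not descending, legs included. Put
$$\Phi_k(\Gamma)=\sum_{k_v=k}(d_v,\;g_v-1+2u_v,\;q_v)\in\mathbb Z^3,\qquad\Phi=(\Phi_r,\Phi_{r-1},\dots,\Phi_0).$$
We compare these vectors lexicographically.

A point $z\in\Z_\Gamma$ is \emph{generic at $v$} if all components of $C_v$ have level $k_v$. For degenerate $v$, we ask that the point have level $k_v$. By (a), $s_v$ vanishes on every contact tail. So at a generic vertex there are no contact tails, and comparing degrees shows that the divisor of $s_v$ is exactly $\sum m_ay_a$.

\begin{lemma}\label{order}
Let $z\in\Z_\Gamma$, and let $\Gamma'$ be the graph of the limit of $\xi(z)$. If $z$ is generic at all vertices, then $\Gamma'=\Gamma$. Otherwise $\Phi(\Gamma')<\Phi(\Gamma)$.
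\end{lemma}

\begin{proof}
Limits commute with forgetting markings. So we can compute $\Gamma'$ from the glued curve, by Lemma \ref{flow}, and then delete the extra legs. This gives the first statement.

Let $k$ be the highest level of a nongeneric vertex. Above level $k$, the two graphs have the same vertices and flags, so $\Phi_h(\Gamma')=\Phi_h(\Gamma)$ for $h>k$. The vertices of $\Gamma'$ of level $k$ come from the vertices $v$ of $\Gamma$ of level $k$. A generic $v$ is reproduced unchanged. We show that a nongeneric $v$ contributes a strictly smaller triple to $\Phi_k(\Gamma')$ than to $\Phi_k(\Gamma)$. This suffices, since the lexicographic order is compatible with sums.

If $d_v=0$, then $s_v$ vanishes identically. The vertex contributes $0$ instead of $(0,g_v-1+2u_v,0)$, and this triple is positive because $u_v\geq1$.

Let $d_v>0$. To obtain the new vertices, remove the components on which $s_v$ vanishes, and separate the nodes at which it vanishes. The new nondescending flags are the old ones at which $s_v\neq0$. If a component of positive degree is removed, the first entry of the triple drops.

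Suppose this does not happen. Let $Q$ run over the connected components of the zero set of $s_v$. Let $h_Q$ be the arithmetic genus of $Q$, taken to be $0$ for a point. Let $b_Q\geq1$ be the number of branches of the remaining curve meeting $Q$, and $u_Q$ the number of nondescending markings on $Q$. By the genus formula for nodal curves, the second entry drops by
$$\sum_Q\left(h_Q-1+b_Q+2u_Q\right).$$
Each term is nonnegative. The sum vanishes only if every $Q$ is a smooth point or a contact tail.

In that case $s_v$ has isolated zeros on $C'_v$. It vanishes on $D_v$, and $\deg D_v=\deg L$, so its divisor is $D_v$. The third entry becomes the number of distinct points of $D_v$. Since $v$ is nongeneric, there is a contact tail, and this number is less than $q_v$.
\end{proof}

\begin{proposition}\label{explicit}
For any total order of the graphs refining the order given by $\Phi$, the classes \eqref{xi} form a system of cell correspondences.
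\end{proposition}

\begin{proof}
Let $\Z^\circ_\Gamma$ be the open locus of points generic at all vertices. By Lemma \ref{order}, it equals $\xi^{-1}(\N_\Gamma)$, and $\xi(\Z_\Gamma)\subset\N_{\leq\Gamma}$. Cutting a curve as described after Lemma \ref{flow} shows that $\Z^\circ_\Gamma\to\N_\Gamma$ is surjective, with finite fibers. Since $\xi$ is proper, the closure of $\N_\Gamma$ lies in $\N_{\leq\Gamma}$. So all the unions $\N_{\leq\Gamma}$ are closed. Lemma \ref{flow} also shows that $st=p_\Gamma\circ\xi$ on the points of $\Z^\circ_\Gamma$.

We claim that $\Z^\circ_\Gamma$ is unobstructed. At its points, the linearization of (a) is the surjection of sheaves $\sigma^\star T_{\PP^{k_v}}\to L|_{D_v}$. Its kernel is $\sigma^\star T_{\PP^{k_v}}(-\log\PP^{k_v-1})$. At each $y_a$, this kernel surjects onto the tangent space of $\PP^{k_v-1}$. So the linearization of (b) is also a surjection of sheaves on $C$. Call its kernel $\mathcal T$. The tangent complex of $\Z^\circ_\Gamma$ over the smooth stack of the curves $C_v$ is then
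$$\Cone\left(R\Gamma(\fu_\cP(-x_1))\to R\Gamma(\mathcal T)\right).$$
The group $U$ is transitive on each $\PP^k\setminus\PP^{k-1}$. So $\fu_\cP(-x_1)\to\mathcal T$ is surjective at all generic points of $C$, and hence on $H^1$. This proves the claim.

Thus $\Z^\circ_\Gamma$ is smooth of pure dimension, and its virtual class is its fundamental class. It maps with finite fibers onto the graph of $p_\Gamma$, which is irreducible. The pushforward is a positive multiple of that graph.
\end{proof}

\section{The tautology of the virtual classes.}

We use the system \eqref{xi} on $\N^+$. On $\N^-$ we use its analogue for the opposite flag $\check\PP^k=\langle p_r,\dots,p_{r-k}\rangle$.

\subsection{The virtual cells.}
Let $Z_\Gamma$ be defined like $\Z_\Gamma$, but with the trivial torsor. Then $i^![\Z_\Gamma]^{\vir}=[Z_\Gamma]^{\vir}$, so
\begin{equation}\label{cell}
\sC_\Gamma(\alpha)=\xi_\star\left(st^\star\alpha\cap[Z_\Gamma]^{\vir}\right).
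\end{equation}
The stack $Z_\Gamma$ is closed in the fibered product $M_\Gamma$ of the linear graph $\Gamma$.

\begin{lemma}\label{expand}
In $A_\star(M_\Gamma)$, the class $[Z_\Gamma]^{\vir}$ is a linear combination of pushforwards of classes $\mu\cap[M_\Lambda]^{\vir}$. Here $\mu$ is a monomial in hyperplane and cotangent classes, and $\Lambda$ is obtained from $\Gamma$ by moving descending flags onto trees of vertices of genus and degree zero. The same holds equivariantly.
\end{lemma}

\begin{proof}
Work at a vertex $v$ of level $k$ with $d_v>0$. For a set $I$ of descending markings, let $\Delta_I$ be the virtual boundary divisor of contact tails marked exactly by $I$. Put
$$\Delta_{ab}=\sum_{I\ni a,b}\Delta_I,\qquad\psi'_a=\psi_a-\sum_{I\ni a}\Delta_I.$$
These are the divisor $y_a=y_b$ on $C'_v$ and the cotangent class of $C'_v$ at $y_a$.

Build $D_v$ by adding one point at a time. This filters $J_v$ by line bundles with first Chern classes
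$$H_a+h\,\psi'_a-\sum_{b<a}m_b\Delta_{ab},\qquad1\leq a\leq q_v,\quad0\leq h<m_a,$$
where $H_a$ is the hyperplane class at $y_a$. The localized Euler class of $J_v$ is the composite of the intersections with the corresponding pseudodivisors.

To impose (b) afterwards, we need only remember that the class is supported where the $y_a$ map to $\PP^{k-1}$. So we may replace each step with $h>0$ by its Chern class. Consider a step with $h=0$, on the locus cut out by the earlier steps. There, $s_v(y_a)$ is the product of the section used in this step and an equation of $\sum_{b<a}m_b\Delta_{ab}$. The step therefore acts as
$$\eta_a-\sum_{b<a}m_b\Delta_{ab},$$
where $\eta_a$ is the refined intersection with $ev_a^{-1}(\PP^{k-1})$. Each term has the required support, since $y_b$ already maps to $\PP^{k-1}$ for $b<a$.

Expand the product, and use the splitting axiom \cite{Be} to intersect the boundary divisors. Each term is a boundary stratum consisting of a central vertex with contact tails, decorated by a monomial and by some of the operations $\eta_a$. If $y_a$ lies on the central vertex, $\eta_a$ occurs. If $y_a$ has the smallest index on a maximal contact tail, $\eta_a$ occurs too. In the second case, it lowers all vertices of that tail to level $k-1$. Any further $\eta_b$ on the same tail acts as multiplication by $H_b$.

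Finally, impose (b). For a marking on a tail, this is gluing in $\PP^{k-1}$. For a marking on the central vertex, $\eta_a$ followed by gluing in $\PP^{k-1}$ is the same as gluing in $\PP^k$. In both cases we obtain the gluing used to define $[M_\Lambda]^{\vir}$.
\end{proof}

The map $M_\Lambda\to\Mb(\Gamma)$ factors through a gluing map $\Mb(\Lambda)\to\Mb(\Gamma)$, and pullback by gluing preserves tautological classes. So Lemma \ref{expand} and \eqref{cell} prove item (5) of Theorem \ref{main}.

\subsection{The universal formula.}
Let $Y\subset\pr$ be transverse to the $U^-$-orbits. Its linear sections $Y_k=Y\cap\check\PP^k$ are smooth. Define $Z^Y_\Gamma$ like $Z_\Gamma$, with the flag of the $Y_k$ in place of the flag of the $\PP^k$. Levels are now measured in the opposite flag.

The stack $Z^Y_\Gamma$ is the preimage of $M_Y$ in $\Z^-_\Gamma$. The normal bundle of $Y_k$ in $\check\PP^k$ is the restriction of $N_{Y/\pr}$. By the normalization sequence of $C$, the normal complex of $Z^Y_\Gamma\subset\Z^-_\Gamma$ is thus the pullback of the one in Lemma \ref{normal}. By \eqref{fulton}, we get $j^![\Z^-_\Gamma]^{\vir}=[Z^Y_\Gamma]^{\vir}$, and so
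\begin{equation}\label{omega}
\Omega^Y_\Gamma(a)=st_\star\left(\xi^\star a\cap[Z^Y_\Gamma]^{\vir}\right).
\end{equation}
Lemma \ref{expand} holds for $Z^Y_\Gamma$ with the same proof. Equations \eqref{universal} and \eqref{omega}, with the next lemma, give item (6).

\begin{lemma}\label{kernel}
The correspondences $\sK_{\Gamma\Gamma'}$ preserve tautological cohomology.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the fraction field of $H^\star_T(\mathrm{pt})$. Let $W=\bigoplus H^\star(\F_\Gamma)\otimes\mathbb K$, and let $W'\subset W$ be spanned by the tautological classes. The localization theorem identifies both $H^\star_T(M)\otimes\mathbb K$ and $H^T_\star(M)\otimes\mathbb K$ with $W$.

By \cite{GP}, cap product with $[M]^{\vir}$ becomes the operator $\mathsf E$ of multiplication by the inverse Euler classes of the virtual normal bundles. These classes are tautological and invertible. The equivariant form of \eqref{universal} for $Y=\pr$ reads
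$$\mathsf E=\sC\,\sK\,\Omega^{\pr}.$$
Since $W$ is finite-dimensional, all three factors are invertible.

The operators $\sC$ and $\Omega^\pr$ preserve $W'$. To see this, expand them by Lemma \ref{expand}, and apply virtual localization to each factor $M_v$. On the fixed loci, the diagonal conditions contribute elements of $\mathbb K$. The monomials and normal bundles contribute tautological classes. The maps $\xi$ and $st$ restrict to compositions of gluing and forgetful maps of moduli of curves. These preserve tautological classes under both pullback and pushforward.

An automorphism of $W$ which preserves $W'$ restricts to an automorphism of $W'$. Hence
$$\sK=\sC^{-1}\,\mathsf E\,(\Omega^\pr)^{-1}$$
preserves $W'$. By construction, $\sK$ is a polynomial in the equivariant parameters. Its constant term therefore preserves the tautological classes.
\end{proof}

The last formula also computes the action of $\sK$ on cohomology, from localization on projective spaces alone.

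\subsection{Proofs of the results of the introduction.}\label{end}
For $n\geq1$, the first theorem follows from items (3) and (5) of Theorem \ref{main}.

For Corollary \ref{cor}(iii), translate $Y$ into general position and apply item (6) with $a=ev^\star\gamma$, extended by zero outside $\Mb_{g,n}(Y,\beta)$. Expand \eqref{omega} by Lemma \ref{expand}, and insert the K\"unneth decompositions of the diagonals of the $Y_k$. This expresses $\Omega^Y_\Gamma(a)$ through gluing pushforwards of products of descendant Gromov--Witten classes of the $Y_k$. Descendant classes are linear combinations of primary classes multiplied by cotangent classes of the moduli of curves \cite{KM}. By hypothesis, $\Omega^Y_\Gamma(a)$ is then tautological. Lemma \ref{kernel} and item (5) finish the proof.

The general linear sections of a complete intersection are complete intersections or finite sets. Their Gromov--Witten classes are tautological by \cite[Theorem E]{ABPZ}. So (i) follows from (iii).

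In case (ii), item (3) writes the class as $\sum\sC_\Gamma(\alpha_\Gamma)$, with each $\alpha_\Gamma$ of even degree. At most one factor of $\Mb(\Gamma)$ has genus one, and the others have genus zero. All cohomology is tautological in genus zero \cite{Ke}, and all even cohomology is tautological in genus one \cite{Pe}. So the $\alpha_\Gamma$ are tautological, and item (5) applies.

Finally, let $n=0$. If $\pi$ forgets one marking, and $d$ is the degree in $\pr$, then
$$(2g-2+3d)\;a\cap[\Mb_{g,0}(Y,\beta)]^{\vir}=\pi_\star\left((\psi_1+3H_1)\,\pi^\star a\cap[\Mb_{g,1}(Y,\beta)]^{\vir}\right),$$
and $2g-2+3d>0$. Since linear graphs may have extra legs, the classes \eqref{gen} are preserved by $\pi_\star$. This gives the theorem and case (ii). In (i) and (iii) we must also insert $\psi_1$. Its pullback to $M_\Lambda$ is a sum of a cotangent class and boundary divisors, so the argument above applies unchanged. \qed

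\end{document}
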